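\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\sRic}{\mathsf{Ric}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\hF}{\widehat{\mathsf{F}}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\Lie}{\mathsterling}
\DeclareMathOperator{\tr}{tr}

\title{Charged algebraically special spacetimes, non-shearing congruences,\\
and the Kerr--Newman problem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Kerr--Newman solution has no algebraically special analogue in dimension greater than four: a stationary, asymptotically flat solution of the Einstein--Maxwell equations with non-zero mass, charge and angular momentum admits no multiple Weyl aligned null direction. No ansatz is made, no alignment of the Maxwell field is assumed, and a Chern--Simons term is allowed.

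This rests on a local theorem, valid for any cosmological constant. A non-degenerate geodesic multiple Weyl aligned null direction, aligned with a non-zero Maxwell field without magnetic monopole term, must be non-shearing. In dimension five, the monopole term vanishes automatically. If the congruence twists, the dimension is even, the twist induces a CR--Einstein structure on the leaf space, and the solution is a charged Taub--NUT spacetime.
\end{abstract}

\section{Introduction}\label{sec:intro}
A Lorentzian manifold $(\mc{M},g)$ of dimension $n+2$ is \emph{algebraically special} if it carries a null line distribution $K$ such that the Weyl tensor satisfies
\begin{align}\label{eq:mWAND}
W(k,u,v,w) & = 0 \, , & \mbox{for all sections $k$ of $K$ and $u,v,w$ of $K^\perp$.}
\end{align}
One calls $K$ a \emph{multiple Weyl aligned null direction (WAND)} \cite{CMPP,OPPreview}. In dimension four, both the Kerr black hole and its charged version, the Kerr--Newman solution \cite{Newman,DKS}, are algebraically special. This property is what allows the field equations to be integrated along the curves tangent to $K$.

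The rotating vacuum black holes of Myers and Perry \cite{MP} are algebraically special in every dimension. Their charged versions, by contrast, are not known in closed form in Einstein--Maxwell theory, and have been studied perturbatively and numerically \cite{Aliev,Kunz}. It was already observed in \cite{MP} that the Kerr--Schild construction of the Kerr--Newman metric does not carry over. Ortaggio and Srinivasan \cite{OS} later proved that for a Kerr--Schild metric with vector potential proportional to the Kerr--Schild vector, an expanding twisting geodesic congruence must be non-shearing. They have since taken up the charging problem for generalised Kerr--Schild transformations \cite{SO}. These works, which are the closest to ours, start from an ansatz for the metric. The uniqueness theorems that start from \eqref{eq:mWAND} instead \cite{BGR,KO} concern Einstein metrics. This leaves the question of whether a charged rotating black hole can be algebraically special at all when $n>2$.

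We answer this question in the negative. Our strategy comes from Taghavi-Chabert's study \cite{TC} of twisting non-shearing congruences. There, a curvature condition read along the null geodesics forces the square of the twist to be pure trace. The twist then becomes a complex structure, and the field equations descend to CR data on the leaf space. In \cite{TC}, the absence of shear is a hypothesis. Here, both the absence of shear and the condition on the twist are forced by the electric charge. The new ingredient is Proposition~\ref{prop:poly}: after a suitable normalisation, the unknown curvature of the leaf space contributes only a polynomial in the affine parameter to the Einstein equations. Since the contribution of a Coulomb field decays, the two cannot balance each other.

Throughout, $n \geq 3$, and the field equations for the metric $g$ and a $2$-form $F$ are
\begin{align}\label{eq:EM}
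\Ric_{ab} & = \Lambda g_{ab} + F_{ac}F_b{}^c - \frac{1}{2n} F_{cd}F^{cd} g_{ab} \, , &
\dd F & = 0 \, , &
\dd \star F & = \chi F^{\wedge (n+1)/2} \, ,
\end{align}
where $\Lambda$ and $\chi$ are constants. The Chern--Simons term is absent when $n$ is even.

The article is organised as follows. Section~\ref{sec:optical} fixes the notation, and Section~\ref{sec:rays} determines the Ricci tensor along the geodesics of a multiple WAND that is \emph{non-degenerate}, i.e.\ whose optical matrix is invertible. Section~\ref{sec:Maxwell} introduces a Maxwell field \emph{aligned} with $K$, i.e.\ $F(K,K^\perp)=0$. We call it \emph{monopole-free} if its restriction to $K^\perp/K$ is $o(r^{-2})$ for large affine parameter $r$; Definition~\ref{def:monopole} gives a local formulation. For comparison, the field of an isolated charge is $O(r^{-n})$. We then prove:

\begin{thm}\label{thm:shear}
Let $(\mc{M},g,F)$ be a solution of \eqref{eq:EM}, where $F$ does not vanish on any non-empty open set. Let $K$ be a non-degenerate geodesic multiple WAND aligned with $F$. If $n>3$, suppose also that $F$ is monopole-free. Then
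\begin{itemize}
\item the congruence of $K$ is non-shearing;
\item the square of its twist is pure trace. In particular, the twist vanishes if $n$ is odd.
\end{itemize}
\end{thm}

Nothing is assumed about the decay of the Weyl tensor, so NUT parameters are allowed. Nor do we assume the so-called optical constraint, which can fail for Einstein metrics \cite{OPPnontwisting}. If the twist vanishes, the solution lies in the Robinson--Trautman class, treated in \cite{OPZ}. The twisting case is integrated in Section~\ref{sec:NUT}:

\begin{thm}\label{thm:NUT}
Under the hypotheses of Theorem~\ref{thm:shear}, suppose that the twist vanishes nowhere. Then $n=2m$, and locally,
\begin{align*}
g & = 2\, \kappa \odot \dd r + \frac{P(r)}{(r^2+1)^m}\, \kappa \odot \kappa + (r^2+1)\, h \, , &
F & = \dd \left( \frac{Q\, r}{(r^2+1)^m}\, \kappa \right) ,
\end{align*}
where $(h,J)$ is a K\"{a}hler--Einstein structure of dimension $2m$ with Ricci tensor $\ul{\Lambda} h$, the contact form $\kappa$ satisfies $\dd \kappa = 2h(\cdot,J\cdot)$, $Q$ is a non-zero constant, and
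\begin{align}\label{eq:P}
rP' - P & = \Lambda (r^2+1)^{m+1} - \ul{\Lambda} (r^2+1)^m + Q^2\, \frac{1+2r^2+(2m-1)^2r^4}{2m\,(r^2+1)^{m+1}} \, .
\end{align}
\end{thm}

These are charged Taub--NUT spacetimes, known from \cite{MS,Awad}; what is new is that there are no others. In Section~\ref{sec:AF}, we show that for an isolated rotating charged system, every hypothesis of Theorem~\ref{thm:shear} follows from \eqref{eq:mWAND} on a suitable open set. This leads to our main result:

\begin{thm}\label{thm:KN}
Let $(\mc{M},g,F)$ be a stationary asymptotically flat end, in the sense of Definition~\ref{def:AF}, of dimension greater than four. Suppose that its mass, charge and angular momentum are non-zero. Then no continuous null line distribution on a neighbourhood of infinity is a multiple WAND.
\end{thm}

Section~\ref{sec:other} records the cases of the local problem that we do not treat.

\section{Optical geometries}\label{sec:optical}
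\subsection{Conventions}
We write $\alpha \wedge \beta = \alpha \otimes \beta - \beta \otimes \alpha$ and $\alpha \odot \beta = \frac12 (\alpha \otimes \beta + \beta \otimes \alpha)$. The curvature is $R(u,v) = [\nabla_u,\nabla_v] - \nabla_{[u,v]}$, with $R(u,v,w,z) = g(R(u,v)z,w)$ and $\Ric(v,w) = \tr (u \mapsto R(u,v)w)$.

Indices $i,j,l$ run from $1$ to $n$ and are summed when repeated. For an $n \times n$ matrix $Y$, we denote its symmetric, skew-symmetric and tracefree parts by $Y^{\rm s}$, $Y^{\rm a}$ and $Y_\circ$, and we set $|Y|^2 = \tr (YY^T)$. Scalars are identified with multiples of the identity matrix.

\subsection{Structure equations}
Let $\{k,\ell,e_i\}$ be a frame with $k$ spanning $K$, whose dual coframe $\{\lambda,\kappa,\theta^i\}$ satisfies $g = 2\kappa \odot \lambda + \theta^i \odot \theta^i$. Thus $\kappa = g(k,\cdot)$. The connection $1$-forms are defined by
\begin{align*}
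\nabla k & = \alpha\, k + \eps^i e_i \, , &
\nabla \ell & = -\alpha\, \ell + \nu^i e_i \, , &
\nabla e_j & = \omega_{ij} e_i - \nu^j k - \eps^j \ell \, .
\end{align*}
The first structure equations are
\begin{subequations}\label{eq:str}
\begin{align}
\dd \kappa & = \alpha \wedge \kappa + \eps^j \wedge \theta^j \, , \label{eq:dkappa}\\
\dd \lambda & = - \alpha \wedge \lambda + \nu^j \wedge \theta^j \, , \label{eq:dlambda}\\
\dd \theta^i & = \lambda \wedge \eps^i + \kappa \wedge \nu^i - \omega_{ij} \wedge \theta^j \, , \label{eq:dtheta}
\end{align}
\end{subequations}
and the curvature $2$-forms are
\begin{subequations}\label{eq:curv}
\begin{align}
g(Rk,\ell) & = \dd \alpha + \eps^j \wedge \nu^j \, , \label{eq:Rkl}\\
g(Rk,e_i) & = \dd \eps^i - \alpha \wedge \eps^i + \omega_{ij} \wedge \eps^j \, , \label{eq:Rke}\\
g(R\ell,e_i) & = \dd \nu^i + \alpha \wedge \nu^i + \omega_{ij} \wedge \nu^j \, , \label{eq:Rle}\\
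g(Re_j,e_i) & = \dd \omega_{ij} + \omega_{il} \wedge \omega_{lj} - \eps^i \wedge \nu^j - \nu^i \wedge \eps^j \, . \label{eq:Ree}
\end{align}
\end{subequations}
The \emph{optical matrix} is $\rho_{ij} = \eps^i(e_j)$. When $K$ is geodesic, we call its integral curves \emph{rays}, and we call $\vartheta = \tr \rho$, $A = \rho^{\rm a}$ and $(\rho^{\rm s})_\circ$ the \emph{expansion}, \emph{twist} and \emph{shear}.

Since $W$ is tracefree, \eqref{eq:mWAND} implies $W(k,u,k,\ell)=0$ for $u$ in $K^\perp$. If $F$ is aligned with $K$, then \eqref{eq:EM} gives $\Ric(k,u)=0$. Under the hypotheses of Theorem~\ref{thm:shear}, we therefore have
\begin{align}\label{eq:RII}
R(k,u,v,w) & = R(k,u,k,\ell) = 0 \, , & \mbox{for all sections $u,v,w$ of $K^\perp$.}
\end{align}

\section{Integration along the rays}\label{sec:rays}
In this section, $K$ is geodesic and non-degenerate, and \eqref{eq:RII} holds. No field equation is imposed. We work locally, denote the leaf space of $K$ by $\ul{\mc{M}}$, and call a form \emph{basic} if it is pulled back from $\ul{\mc{M}}$. We take $k = \partial_r$ for an affine parameter $r$, and a prime denotes $\partial_r$.

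\subsection{Descent to the leaf space}
The following choice of frame is standard; see e.g.\ \cite{BGR,KO}.

\begin{lem}\label{lem:frame}
The frame and the origin of $r$ can be chosen so that the following holds.
\begin{enumerate}
\item The forms $\kappa$ and $\eps^i$ are basic and constitute a coframe on $\ul{\mc{M}}$. Further, $\theta = X \eps$, where
\[ X = \rho^{-1} = r + B \]
for a tracefree matrix $B$ of functions on $\ul{\mc{M}}$.
\item There are a function $H$ and a skew-symmetric matrix $M$ on $\mc{M}$ such that
\begin{align*}
\lambda & = \dd r + r \ul{\alpha} + \ul{w} + H \kappa \, , &
\alpha & = \ul{\alpha} + H' \kappa \, , &
\omega & = \ul{\omega} + M \kappa \, ,
\end{align*}
where $\ul{\alpha}$, $\ul{w}$ and $\ul{\omega}_{ij}$ are basic linear combinations of the $\eps^j$.
\item We have $\nu \equiv N \eps \pmod{\kappa}$, where
\begin{align}\label{eq:N}
N & = MX - H + Z \, , & Z & = \dot{B} + XC \, .
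\end{align}
Here $\dot{B}$ is the coefficient of $\kappa$ in $\dd B$, and $C_{ij}$ that of $\kappa \wedge \eps^j$ in $\dd \eps^i$. Both are independent of $r$.
\end{enumerate}
\end{lem}

\begin{proof}
A null rotation about $k$ with parameter $z$ changes $\tau = \eps(\ell)$ into $\tau + \rho z$. We may thus arrange that $\tau=0$ on a hypersurface transverse to $k$, and transport the frame parallelly along the rays. All connection $1$-forms then annihilate $k$, so their Lie derivatives along $k$ are obtained by inserting $k$ into \eqref{eq:curv}. By \eqref{eq:RII}, we have $\Lie_k \eps = 0$, while $\Lie_k \alpha$ and $\Lie_k \omega$ are multiples of $\kappa$. By \eqref{eq:str}, we have $\Lie_k \kappa = 0$, $\Lie_k \lambda = \alpha$ and $\Lie_k \theta = \eps$.

Differentiating $\eps = \rho \theta + \tau \kappa$ gives $\rho' = -\rho^2$ and $\tau' = -\rho \tau$. Hence $\tau=0$ and $X'=1$, and a shift of $r$ makes $B$ tracefree. This proves the first two claims. The third is the $\kappa \wedge \eps^j$ component of \eqref{eq:dtheta} in the coframe $\{\dd r, \kappa, \eps^j\}$.
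\end{proof}

We shall write
\begin{align*}
S & = B^{\rm s} \, , & \Omega & = B^{\rm a} \, , & \Delta & = \det X \, , & P & = 2 \Delta H \, .
\end{align*}
Then $\vartheta = \Delta'/\Delta$ and $A = - \rho^T \Omega \rho$. Moreover, $\dd \kappa \equiv \Omega_{ij} \eps^i \wedge \eps^j \pmod{\kappa}$, so that $\dd \kappa (e_i,e_j) = -2A_{ij}$.

\subsection{The Ricci tensor}
Let $\sRic$ be the matrix $\Ric(e_i,e_j)$, and let $\mc{R} = \dd \ul{\omega} + \ul{\omega} \wedge \ul{\omega}$, a matrix of basic $2$-forms. Define
\begin{align*}
\mc{R}[\rho]_{jl} & = \mc{R}_{ij}(e_i,e_l) \, , &
\sigma(Y) & = \vartheta Y + (\tr Y) \rho - Y \rho - \rho Y \, .
\end{align*}
Note that for any matrix $Y$,
\begin{align}\label{eq:sigma}
\sigma(Y\rho)_{jl} & = \left( \eps^i \wedge (Y\eps)^j + (Y\eps)^i \wedge \eps^j \right)(e_i,e_l) \, .
\end{align}

\begin{lem}\label{lem:Ricci}
Along each ray, the skew-symmetric matrix $L = X^T M X + 2H\Omega$ satisfies
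\begin{align}\label{eq:L}
L' & = (Z')^T X - X^T Z' \, ,
\end{align}
and so is polynomial in $r$. Setting $M_0 = \rho^T L \rho$ and $V = \mc{R}[\rho] - \sigma(Z\rho) - 2Z'\rho$, we have
\begin{subequations}\label{eq:Ricci}
\begin{align}
\sRic & = V^{\rm s} + (H' + \vartheta H)(\rho + \rho^T) - 2H\rho\rho^T + \rho M_0 - M_0 \rho^T \, , \label{eq:Ricci_s}\\
0 & = V^{\rm a} - M_0' - \vartheta M_0 \, . \label{eq:Ricci_a}
\end{align}
\end{subequations}
\end{lem}

\begin{proof}
Put $\Psi = M - H' + Z'$, and recall that $Z'=C$. From \eqref{eq:Rke}--\eqref{eq:Ree},
\begin{gather*}
g(R(\ell,e_l)k,e_j) = (\Psi \rho)_{jl} \, , \qquad g(R(k,e_l)\ell,e_j) = (N'\rho)_{jl} \, , \\
g(R(e_i,e_l)e_j,e_i) = \left( \mc{R}[\rho] + 2MA - \sigma(N\rho) \right)_{jl} \, .
\end{gather*}
The pair symmetry of the Riemann tensor and the definition of the Ricci tensor give
\begin{align}\label{eq:pre}
X^T N' & = \Psi^T X \, , &
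\sRic & = \mc{R}[\rho] + 2MA - \sigma(N\rho) - N'\rho - \Psi\rho \, .
\end{align}
Now substitute $N = MX - H + Z$. The first equation becomes \eqref{eq:L}, and the second becomes
\[
\sRic = V + 2(H' + \vartheta H)\rho - 2H\rho^2 - M' - \vartheta M + \rho M - M\rho^T \, .
\]
Finally, insert $M = H(\rho - \rho^T) + M_0$, use $\rho' = -\rho^2$, and separate the symmetric and skew-symmetric parts.
\end{proof}

The terms containing $H$ in \eqref{eq:Ricci_s} are those familiar from Kerr--Schild metrics \cite{OPPKS}. For the others, the following information will suffice.

\begin{prop}\label{prop:poly}
Along each ray,
\begin{align}\label{eq:poly}
\Delta\, X\, \sRic\, X^T & = P'\,(r+S) - P + \Pi \, ,
\end{align}
where the matrix $\Pi = \Delta \left( X V^{\rm s} X^T + M_0 X^T - X M_0 \right)$ is polynomial in $r$.
\end{prop}

\begin{proof}
Equation \eqref{eq:poly} follows from \eqref{eq:Ricci_s}, since $X(\rho+\rho^T)X^T = 2(r+S)$ and $X\rho\rho^TX^T=1$. By Jacobi's identity, each minor of $\rho = X^{-1}$ is, up to sign, a minor of $X$ divided by the \emph{first} power of $\Delta$. Since $\eps^i(e_j) = \rho_{ij}$ and $\kappa(e_j)=0$, the entries of $\mc{R}[\rho]$ are linear combinations of $2 \times 2$ minors of $\rho$, with coefficients polynomial in $r$. The same is true of $\sigma(Z\rho)$ by \eqref{eq:sigma}, and of $M_0$ because $L$ is skew-symmetric. Hence $\Delta V$ and $\Delta M_0$ are polynomial.
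\end{proof}

To eliminate $P$, we associate to a matrix-valued function $Y$ of $r$ the matrix
\[
\mc{D}Y = r\, Y'_\circ - \frac{1}{n} (\tr Y')\, S \, .
\]
The operator $\mc{D}$ maps polynomials to polynomials. It annihilates $P'(r+S)-P$, whose derivative is $P''(r+S)$.

\section{Aligned Maxwell fields}\label{sec:Maxwell}
We now let $(g,F)$ be a solution of \eqref{eq:EM}, and $K$ a non-degenerate geodesic multiple WAND aligned with $F$.

\subsection{The field equations along a ray}
Write $F(k,\cdot) = E\kappa$ and $\sF_{ij} = F(e_i,e_j)$, and set $\hF = X^T \sF X$, so that $F \equiv \frac12 \hF_{ij} \eps^i \wedge \eps^j \pmod{\kappa}$. We claim that
\begin{align}\label{eq:Maxwell}
\hF' & = 2E\Omega \, , & E' + \vartheta E + \tr (\sF A) & = 0 \, .
\end{align}
The first equation is $\Lie_k F = \dd (E\kappa)$ modulo $\kappa$. The second is $k_b \nabla_a F^{ab} = 0$, written as $\nabla_a (F^{ab}k_b) = F^{ab} \nabla_a k_b$. The Chern--Simons term does not contribute, because the form $\kappa \wedge F^{\wedge (n+1)/2}$ has top degree and is annihilated by $k$.

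The Einstein equations give
\begin{align}\label{eq:Einstein}
\sRic & = \Lambda + \sF\sF^T + c \, , & c & = \frac1n \left( E^2 - \frac12 |\sF|^2 \right) .
\end{align}
Setting
\[ T = \Delta\, X (\sF\sF^T + c) X^T \, , \]
we conclude from Proposition~\ref{prop:poly} that
\begin{align}\label{eq:DT}
\mbox{$\mc{D}T$ is polynomial in $r$ along each ray.}
\end{align}

On a given ray, \eqref{eq:Maxwell} is a linear system for $(E,\hF)$ with coefficients rational in $r$. Its solutions continue analytically along any path in the complex $r$-plane that avoids the zeros of $\Delta$, and \eqref{eq:DT} persists under continuation.

\begin{defn}\label{def:monopole}
We say that $F$ is \emph{monopole-free} if, on every ray, $r^2 \sF \to 0$ as $r \to +\infty$ after continuation along some such path.
\end{defn}

In particular, $F$ is monopole-free if the rays extend to $r=+\infty$ in $\mc{M}$ and $\sF = o(r^{-2})$ along them.

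\subsection{Vanishing of the shear}
\begin{prop}\label{prop:shear}
Suppose that $F$ is monopole-free. On any ray along which $(E,\sF)$ is not identically zero, we have $S=0$ and $(\Omega^2)_\circ=0$.
\end{prop}

\begin{proof}
Let $f$ be a primitive of $E$, so that $\hF - 2f\Omega$ is constant. By hypothesis, $\hF \to 0$ as $r \to +\infty$. If $\Omega \neq 0$, it follows that $f$ has a finite limit. If $\Omega=0$, then $\hF=0$ and $\Delta E$ is constant, so again $f$ has a finite limit. Normalise $f$ so that this limit is zero. Then \eqref{eq:Maxwell} becomes
\begin{align}\label{eq:f}
\sF & = -2fA \, , & f'' + \vartheta f' + 2|A|^2 f & = 0 \, .
\end{align}
Since $\vartheta = n/r + O(r^{-2})$ and $|A|^2 = O(r^{-4})$, the point $r=\infty$ is a regular singular point, and the two Frobenius solutions behave as $1$ and $r^{1-n}$. Therefore
\[ f = Q\, r^{1-n} \left( 1 + O(r^{-1}) \right) \]
is a convergent power series in $1/r$, and $Q \neq 0$.

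Using $XA = -\Omega\rho^T$, we find
\begin{align*}
T & = \Delta c \left( r^2 + 2rS + BB^T \right) + 4 \Delta f^2\, \Omega \rho^T \rho\, \Omega^T \, , &
\Delta c & = \gamma Q^2 r^{-n} + O(r^{-n-1}) \, ,
\end{align*}
where $\gamma = (n-1)^2/n$. Hence
\begin{align*}
\tfrac1n \tr T & = \gamma Q^2 r^{2-n} + O(r^{1-n}) \, , &
T_\circ & = 2\gamma Q^2 r^{1-n} S + O(r^{-n}) \, ,
\end{align*}
and so
\[ \mc{D}T = - n \gamma Q^2 r^{1-n} S + O(r^{-n}) \, . \]
This tends to zero at infinity and is polynomial by \eqref{eq:DT}. It thus vanishes identically, whence $S=0$. We now have $B=\Omega$, and
\[ 0 = \mc{D}T = r\,T'_\circ = -n(\gamma+4) Q^2 r^{-n} (\Omega\Omega^T)_\circ + O(r^{-n-1}) \, , \]
which proves the second claim.
\end{proof}

\subsection{Dimension five}
\begin{prop}\label{prop:five}
If $n=3$, then $F$ is monopole-free.
\end{prop}

\begin{proof}
Fix a ray and a path to $+\infty$. A primitive $f$ of $E$ satisfies the differential equation in \eqref{eq:f} with a rational source term that is $O(r^{-4})$. By the method of Frobenius, $f = f_1 + r^{-2} (\log r) f_2$ with $f_1$, $f_2$ holomorphic at infinity. Thus $\sF_\infty = \lim r^2 \sF$ exists, and
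\begin{align}\label{eq:DT5}
\mc{D}T & = r \left( \sF_\infty \sF_\infty^T \right)_\circ + o(r) \, .
\end{align}

Next, we simplify the data $(\mc{R},M,H,Z)$ along the ray. Equations \eqref{eq:L}, \eqref{eq:Ricci} and \eqref{eq:poly} were deduced from \eqref{eq:pre} alone, with $N = MX-H+Z$ and $\Psi = M-H'+Z'$. By \eqref{eq:sigma} and $\theta = (r+B)\eps$, the substitution
\begin{align*}
Z & \mapsto Z + \tfrac{\Lambda}{n+1} \left( \tfrac12 r^2 + rB \right) , &
\mc{R}_{ij} & \mapsto \mc{R}_{ij} - \tfrac{\Lambda}{n+1} (B\eps)^i \wedge (B\eps)^j
\end{align*}
preserves \eqref{eq:pre} provided that $\sRic$ is replaced by $\sRic - \Lambda$. The following substitutions preserve \eqref{eq:pre} as it stands:
\begin{enumerate}
\item[(a)] $H \mapsto H - p$ and $Z \mapsto Z - p$, for a scalar polynomial $p$;
\item[(b)] $M \mapsto M + Y$, $Z \mapsto Z - YX$ and $\mc{R} \mapsto \mc{R} - Y \dd\kappa$, for a constant skew-symmetric $Y$;
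\item[(c)] $Z \mapsto Z - Y$ and $\mc{R}_{ij} \mapsto \mc{R}_{ij} - \eps^i \wedge (Y\eps)^j - (Y\eps)^i \wedge \eps^j$, for a constant $Y$.
\end{enumerate}
We may therefore assume that $Z = rC_0$, with $C_0$ constant, symmetric and tracefree, and that $\mc{D}T = \mc{D}\Pi$. By \eqref{eq:DT5}, $\mc{D}\Pi$ then has degree at most one.

By \eqref{eq:L}, $L'$ is constant, so $M_0 = O(r^{-1})$. Also $V = -3C_0/r + O(r^{-2})$. Hence $\mc{D}\Pi = -12 r^4 C_0 + O(r^3)$, and $C_0=0$.

Now $L$ is constant, and $V = r^{-2} \mc{R}[1] + O(r^{-3})$, where $\mc{R}[1]$ is the Ricci contraction of $\mc{R}$ modulo $\kappa$ in the coframe $\eps^i$. Equation \eqref{eq:Ricci_a} reads
\begin{align}\label{eq:Va}
V^{\rm a} & = r^{-3} L + O(r^{-4}) \, ,
\end{align}
so $\mc{R}[1]$ is symmetric. Since $\mc{D}\Pi = 3r^3 \mc{R}[1]_\circ + O(r^2)$, it is pure trace. In dimension three, the Ricci contraction is injective on $\bigwedge^2 \otimes \bigwedge^2$. Modulo $\kappa$, we thus have $\mc{R}_{ij} = 2p\, \eps^i \wedge \eps^j$ for a constant $p$. Applying (a) with $-p$ and then (c) with $Y=p$ removes this term and leaves $Z=0$.

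At this point $V=0$, so $L=0$ by \eqref{eq:Va}, and $\Pi=0$. By \eqref{eq:DT5}, $\sF_\infty \sF_\infty^T$ is pure trace. If $b \in \mathbf{C}^3$ is the axial vector of $\sF_\infty$, then $\sF_\infty \sF_\infty^T = b^Tb - bb^T$. This is pure trace only when $b=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shear}}
Suppose that $E$ and $\sF$ vanish on an open set. There, $F = \psi_j\, \kappa \wedge \eps^j$. Both $F$ and $\star F$ are closed and annihilated by $k$, hence basic. The coefficients of $F$ in the coframe $\{\kappa,\eps^i\}$ are the entries of $\psi$, and those of $\star F$ are, up to sign, the entries of $\Delta \rho\rho^T \psi$. Both vectors are therefore independent of $r$. But the second is a rational function asymptotic to $r^{n-2}\psi$. Hence $\psi=0$, contrary to the hypothesis on $F$.

By Propositions~\ref{prop:shear} and~\ref{prop:five}, we have $S=0$ and $\Omega^2 = -a^2$, for some function $a \geq 0$, on a dense set, and thus everywhere. It follows that
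\[ \rho = \frac{r - \Omega}{r^2+a^2} \, , \]
which proves Theorem~\ref{thm:shear}. \qed

\section{CR structures and charged Taub--NUT spacetimes}\label{sec:NUT}
We keep the hypotheses of Theorem~\ref{thm:shear}, and work on an open set where $a$ vanishes either identically or nowhere. We rescale $k$ by a function on $\ul{\mc{M}}$ so that $\dd\kappa=0$ in the first case, and $a=1$ in the second. In the second case, the twist defines a complex structure on $K^\perp/K$, that is, a twist-induced almost Robinson structure in the terminology of \cite{TC}. We then rotate the $e_i$ so that $B$ is a constant matrix $J$, with $J^2=-1$.

\subsection{Integrability}
\begin{lem}\label{lem:CR}
We have $\ul{\alpha} = \ul{w} = 0$ and $[\ul{\omega},B]=0$. Further, $C^{\rm a}$ commutes with $B$, $C^{\rm s}$ anticommutes with $B$, and $M = 2HA - C^{\rm a}$. In particular, the matrix $W(k,\ell,e_i,e_j)$ is a multiple of $B$.
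\end{lem}

\begin{proof}
Consider \eqref{eq:dtheta} modulo $\dd r$ and $\kappa$. Comparing powers of $r$ gives
\begin{align}\label{eq:deps}
\dd \eps & \equiv \ul{\alpha} \wedge \eps - \ul{\omega} \wedge \eps \pmod{\kappa} \, , &
\Gamma \wedge \eps & = \ul{w} \wedge \eps \, ,
\end{align}
where $\Gamma = \ul{\alpha} B + [\ul{\omega},B]$. If $B=0$, then $\ul{w}=0$, and $\ul{\alpha}=0$ by \eqref{eq:dkappa}.

Let $B=J$, and write $\ul{w} = w_j \eps^j$. As $\Gamma$ is skew-symmetric, the second equation in \eqref{eq:deps} determines it: $\Gamma(x) = wx^T - xw^T$ for $x \in \mathbf{R}^n$. Since $[\ul{\omega},J]$ anticommutes with $J$,
\[ \Gamma(x) + J\,\Gamma(x)\,J^T = 2\ul{\alpha}(x) J \, . \]
As $n \geq 4$, there is a unit vector $x$ orthogonal to $w$ and $Jw$. Applying the last equation to $x$ gives $w = 2\ul{\alpha}(x)Jx$, whence $w=0$. Thus $\Gamma=0$, and so $\ul{\alpha}=0$ and $[\ul{\omega},J]=0$.

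In both cases, $\dd\kappa = B_{ij} \eps^i \wedge \eps^j$. This form is closed, so $C^TB + BC=0$, which is the claim about $C$. Equation \eqref{eq:dlambda} modulo $\dd r$ and $\kappa$ reads $HB + (X^TN)^{\rm a}=0$. By \eqref{eq:N}, this says that $L = -(r^2+a^2)C^{\rm a}$, so that $M = 2HA - C^{\rm a}$. Finally, $W(k,\ell,e_i,e_j) = R(k,\ell,e_i,e_j) = M'_{ij}$ by \eqref{eq:Ree}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:NUT}}
Let $a=1$, $n=2m$ and $q = r^2+1$, so that $\Delta = q^m$ and $\rho = (r-J)/q$. By Lemma~\ref{lem:CR},
\begin{align*}
g & = 2\kappa \odot (\dd r + H\kappa) + q\,h \, , & h & = \eps^i \odot \eps^i \, , & \dd\kappa & = 2h(\cdot,J\cdot) \, .
\end{align*}
Thus $\kappa$ is a contact form on $\ul{\mc{M}}$. A unitary change of the $\eps^i$, found by integrating along the Reeb field, removes $C^{\rm a}$. Then $L=0$. As in \cite{TC}, we solve the remaining equations in turn.

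\medskip\noindent\textbf{Step 1: the Maxwell field.}
The decaying solution of \eqref{eq:f} is $f = Qr/q^m$, where $Q$ is now a function on $\ul{\mc{M}}$. It is smooth and real because $\sF = 2fJ/q$. The $2$-form $F - \dd(f\kappa)$ is closed and of the form $\kappa \wedge \psi$. Hence $\dd\kappa \wedge \psi \equiv 0 \pmod{\kappa}$. As $m \geq 2$, we obtain $\kappa \wedge \psi=0$, i.e.\ $F = \dd(f\kappa)$.

\medskip\noindent\textbf{Step 2: the tracefree part of $\sRic$.}
By \eqref{eq:Einstein}, $\sRic$ is pure trace, and by \eqref{eq:Ricci_s}, so is $V^{\rm s}$. Now $V$ is rational in $r$, and $V = -nC/r + O(r^{-2})$ because $\tr C=0$. Hence $C=0$, and $\dd\eps = -\ul{\omega} \wedge \eps$.

It follows that $h$ and $J$ descend to the leaf space of the Reeb field, with $\ul{\omega}$ as Levi-Civita connection. The structure $(h,J)$ is K\"{a}hler since $[\ul{\omega},J]=0$. Its curvature $2$-form is $J$-invariant, so $qV$ is the Ricci tensor of $h$. Therefore $qV = \ul{\Lambda}$, and $\ul{\Lambda}$ is constant by Schur's lemma.

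\medskip\noindent\textbf{Step 3: the charge.}
Let $y$ be a function on the K\"{a}hler manifold, and $v$ the lift of its gradient annihilated by $\kappa$ and $\dd r$. By the Maxwell equations, the vector field
\[ F^{ab}\nabla_b y = \left( -q^{-1} v(f)\, k + 2q^{-2} f\, Jv \right)^a \]
is divergence-free. The volume form of $g$ is $q^m \dd r \wedge \kappa \wedge \mathrm{vol}_h$, and $Jv$ preserves $\kappa \wedge \mathrm{vol}_h$. Hence $(r^2-1)\, v(Q) + 2r\,(Jv)(Q)=0$ for all $r$ in an interval. Thus $\dd Q$ is a multiple of the contact form $\kappa$, and so $Q$ is constant.

\medskip\noindent\textbf{Step 4: the trace of $\sRic$.}
Equations \eqref{eq:poly} and \eqref{eq:Einstein} give
\[ rP' - P + \ul{\Lambda}\, q^m = q^{m+1} \left( \Lambda + \frac{(f')^2}{2m} + \frac{2f^2}{q^2} \right) , \]
which is \eqref{eq:P}. Therefore $P = P_0(r) + \mu r$ for a particular solution $P_0$ and a function $\mu$ on $\ul{\mc{M}}$.

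\medskip\noindent\textbf{Step 5: the components $\Ric(\ell,e_j)$.}
These vanish by \eqref{eq:EM}, since $F(\ell,e_j)=0$. Let $\zeta_j = e_j(H)$. By \eqref{eq:N} and \eqref{eq:dlambda}, we have $\nu = -H\rho^T\theta - \zeta\kappa$. Equations \eqref{eq:Rkl} and \eqref{eq:Rle} then yield
\begin{align*}
g(R(\ell,e_j)\ell,k) & = e_j(H') - (\rho^T\zeta)_j \, , &
g(R(e_i,e_j)\ell,e_i) & = \left( (\vartheta - 2\rho + \rho^T)\zeta \right)_j \, .
\end{align*}
Adding these, we obtain
\[ 0 = \Ric(\ell,e_j) = \frac{1}{2q^m} (1 - 2r\rho)_{jl}\, e_l(\mu) \, . \]
The matrix $1 - 2r\rho = -X^T\rho$ is invertible, so $\dd\mu$ is a multiple of $\kappa$, and $\mu$ is constant. \qed

\begin{rem}
Step 2 shows that $\ul{\mc{M}}$ is a CR--Einstein manifold in the sense of \cite{TC}. On setting $Q=0$ and $r = \tan\phi$ in Theorem~\ref{thm:NUT}, one recovers the Einstein metrics of \cite{TC} with integrable CR structure.
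\end{rem}

\section{Asymptotically flat solutions}\label{sec:AF}
\subsection{A consequence of the Bianchi identity}
Let $K$ be a multiple WAND, not assumed geodesic, and take any frame as in Section~\ref{sec:optical}. Set $\Phi_{ij} = W(k,e_i,\ell,e_j)$ and $\varphi_{ij} = W(k,\ell,e_i,e_j)$, so that $\varphi = 2\Phi^{\rm a}$. By \eqref{eq:mWAND}, these are tensors on $K^\perp/K$ that do not depend on the choice of $\ell$. The next lemma adapts an argument of Durkee and Reall \cite{DR} to arbitrary Ricci curvature.

\begin{lem}\label{lem:Bianchi}
On an open set where $|\varphi| > 2\,|(\Phi^{\rm s})_\circ|$, the distribution $K$ is geodesic, and
\begin{align}\label{eq:Cotton}
(\nabla_k \Ric)(e_i,k) & = (\nabla_{e_i} \Ric)(k,k) \, .
\end{align}
\end{lem}

\begin{proof}
Let $z_i = \eps^i(k)$, and let $n y_i$ be the left-hand side of \eqref{eq:Cotton} minus its right-hand side. We evaluate the second Bianchi identity with the cyclic sum taken over $k,e_j,e_l$, and with remaining arguments $k,e_i$. By \eqref{eq:mWAND}, $(\nabla_{e_j}W)(e_l,k,k,e_i)=0$. The derivative along $k$ is computed from $\nabla_k k \equiv z_ie_i \pmod{K}$ and $\nabla_k e_j \equiv -z_j\ell \pmod{K^\perp}$. The result is
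\begin{align}\label{eq:Bianchi}
z_j \Phi_{il} - z_l \Phi_{ij} + z_i \varphi_{jl} - W(z,e_i,e_j,e_l) & = \delta_{ij} y_l - \delta_{il} y_j \, .
\end{align}

Suppose that $z \neq 0$ at a point. After a boost and a rotation, $z = e_1$. Taking $i=1$ in \eqref{eq:Bianchi} gives
\begin{align*}
\varphi_{jl} & = 0 \, , & y_l & = \Phi^{\rm s}_{1l} + \tfrac32 \varphi_{1l} \, , & \mbox{for $j,l>1$.}
\end{align*}
Contracting $i$ with $j$ instead, and using the fact that $W$ is tracefree, gives $(n-2)y_l = -2\Phi^{\rm s}_{1l}$ for $l>1$. Hence $\varphi_{1l} = -\frac{2n}{3(n-2)} \Phi^{\rm s}_{1l}$, and so $|\varphi| \leq 2|(\Phi^{\rm s})_\circ|$, a contradiction. Therefore $z=0$, and then $y=0$ by \eqref{eq:Bianchi}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:KN}}
We use the usual far field of a stationary isolated system in its centre-of-mass frame \cite{MP}. For $x \in \mathbf{R}^{n+1}$, write $s = |x|$ and $\hat{x} = x/s$. A tensor is $O_\infty(s^{-p})$ if the derivatives of each order $d \geq 0$ of its Cartesian components are $O(s^{-p-d})$.

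\begin{defn}\label{def:AF}
A \emph{stationary asymptotically flat end} is a solution of \eqref{eq:EM} with $\Lambda=0$, defined on $\{(t,x) : s>s_0\}$ and independent of $t$, such that for some $0<\delta \leq 1$,
\begin{align*}
g & = -\left( 1 - \frac{\mu}{s^{n-1}} \right) \dd t^2 + \left( 1 + \frac{\mu}{(n-1)s^{n-1}} \right) |\dd x|^2 + \frac{2\,\sj_{ab}\, x^a}{s^{n+1}}\, \dd x^b \odot \dd t + O_\infty(s^{-n-\delta}) \, , \\
F & = \dd \left( Q\, s^{1-n}\, \dd t \right) + O_\infty(s^{-n-\delta}) \, .
\end{align*}
Up to normalisation, the constants $\mu$ and $Q$ are the \emph{mass} and \emph{charge}, and the constant $2$-form $\sj$ on $\mathbf{R}^{n+1}$ is the \emph{angular momentum}.
\end{defn}

Let $\mu$, $Q$ and $\sj$ be non-zero, and suppose that $K$ is a continuous multiple WAND for $s>s_0$. We increase $s_0$ whenever necessary. We refer tensors to the orthonormal frame obtained from the coordinate frame by the Gram--Schmidt process; the two frames differ by $O_\infty(s^{1-n})$. The symbols $k_0 = \partial_t + \partial_s$ and $\ell_0 = \frac12(\partial_s - \partial_t)$ denote the vectors with these flat-space components in the orthonormal frame.

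\medskip\noindent\textbf{Step 1: $K$ is asymptotically radial.}
The Ricci tensor and the non-linear terms of the Riemann tensor are $O_\infty(s^{-2n})$, and $2n \geq n+3$. Hence
\[ s^{n+1} W = W_0(\hat{x}) + s^{-1} W_1(\hat{x}) + O_\infty(s^{-1-\delta}) \, , \]
where $W_0$ and $W_1$ come from the linearised curvature of the terms in $\mu$ and $\sj$. The tensor $W_0$ is that of the Schwarzschild--Tangherlini metric. Its curvature operator is diagonal, with sectional curvatures $\frac12 n(n-1)\mu$ on $\langle k_0,\ell_0 \rangle$, $\mu$ on planes in $\hat{x}^\perp$, and $-\frac12(n-1)\mu$ on mixed planes.

Every null line other than that of $\ell_0$ is spanned by $k = k_0 + z - \frac12|z|^2\ell_0$ for some $z \in \hat{x}^\perp$. For a unit vector $v \in \hat{x}^\perp$ orthogonal to $z$, we have $W_0(k,v,k,v) = \frac12(n+1)\mu|z|^2$. Thus $k_0$ and $\ell_0$ span the only multiple WANDs of $W_0$. By compactness and connectedness, $K$ converges uniformly to one of them as $s \to \infty$. Reversing $t$ if necessary, we may assume that it is $k_0$.

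For $v \in \hat{x}^\perp$, the vector $v_z = v - g(z,v)\ell_0$ is orthogonal to $k$, and
\[ W_0(k,\ell_0,k,v_z) = \tfrac12 (n^2-1)\mu\, g(z,v) + O(|z|^2) \, . \]
The implicit function theorem, applied to the equations $s^{n+1}W(k,\ell_0,k,v_z)=0$, now shows that $K$ is smooth and that $z = O_\infty(s^{-1})$.

Consequently, the optical matrix of $k$ is $s^{-1} + O(s^{-2})$, which is invertible. Also, the outgoing integral curves of $K$ run to $s=\infty$ with $\dd\hat{x}/\dd s = O(s^{-2})$.

\medskip\noindent\textbf{Step 2: $K$ is geodesic in a cone.}
The non-zero components of $W_1$ have exactly one index $t$, and
\begin{align*}
s^{-n-2} (W_1)_{tcab} & = \tfrac12 \partial_c (\dd\eta)_{ab} \, , & \mbox{where $\eta = s^{-n-1} \sj_{ab}\, x^a \dd x^b$.}
\end{align*}
In a frame containing $k_0$ and $\ell_0$, the contribution of $W_0$ to $\Phi$ is pure trace and that of $W_1$ is skew-symmetric. The tensor $W_0$ is invariant under boosts of $\langle k_0,\ell_0\rangle$. The null rotation by $z$ therefore changes $s^{n+1}\Phi$ only by $O(|z|^2 + |z|/s)$. We obtain
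\begin{align}\label{eq:varphi}
s^{n+2} \varphi & = -(n+1)\, \sj|_{\hat{x}^\perp} + O(s^{-\delta}) \, , &
s^{n+2} (\Phi^{\rm s})_\circ & = O(s^{-\delta}) \, .
\end{align}

Choose $\hat{x}_0$ so that the restriction of $\sj$ to $\hat{x}_0^\perp$ is degenerate but non-zero. If $\sj$ has rank two, take $\hat{x}_0$ in its kernel. Otherwise, take $\hat{x}_0$ in an invariant $2$-plane on which $\sj$ is non-zero. By \eqref{eq:varphi}, there is a region $\mc{C}$, given by $s$ large and $\hat{x}$ close to $\hat{x}_0$, in which
\begin{align}\label{eq:cone}
|\varphi| > 2\,|(\Phi^{\rm s})_\circ| \quad \mbox{and $\varphi$ is not a multiple of an orthogonal matrix.}
\end{align}
By Lemma~\ref{lem:Bianchi}, $K$ is geodesic and \eqref{eq:Cotton} holds in $\mc{C}$. By Step 1, the outgoing rays issuing from a smaller region of the same kind stay in $\mc{C}$. Let $\mc{U}$ be their union, an open set.

\medskip\noindent\textbf{Step 3: $F$ is aligned with $K$ in $\mc{U}$.}
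The connection coefficients are $O(s^{-n})$, so parallel vectors along a ray have limits at infinity. We can thus choose a parallel frame $\{k,\ell,e_i\}$ along each ray that differs by $O(s^{-1})$, uniformly in $\mc{U}$, from a frame containing $k_0$ and $\ell_0$. In particular, $\dd s/\dd r = 1 + O(s^{-1})$.

Set $E = F(k,\ell)$, $\sF_{ij} = F(e_i,e_j)$, $b_i = F(k,e_i)$ and $\beta_i = \Ric(k,e_i)$. Then \eqref{eq:EM} and \eqref{eq:Cotton} give
\begin{align*}
\beta & = (\sF - E)\, b \, , & \beta_i' & = 2 (\nabla_{e_i}F)(k,e_j)\, b_j \, .
\end{align*}
From Definition~\ref{def:AF},
\begin{gather*}
E = (n-1)Q\, s^{-n} + O(s^{-n-\delta}) \, , \qquad \sF = O(s^{-n-\delta}) \, , \\
(\nabla_{e_i}F)(k,e_j) = s^{-1} E\, \delta_{ij} + O(s^{-n-1-\delta}) \, .
\end{gather*}
As $Q \neq 0$, the matrix $\sF - E$ is invertible, and $\dd\beta/\dd s = -s^{-1}\left( 2 + O(s^{-\delta}) \right)\beta$. Hence $s^3|\beta|$ is non-decreasing along each ray. But $\beta = O(s^{-2n})$, so $\beta=0$, and therefore $b=0$.

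\medskip\noindent\textbf{Step 4: conclusion.}
In $\mc{U}$, the multiple WAND $K$ is geodesic, non-degenerate and aligned with $F$. The field $F$ vanishes nowhere, and it is monopole-free because $\sF = O(r^{-n})$. Theorem~\ref{thm:shear} thus applies. By Lemma~\ref{lem:CR}, on some non-empty open subset of $\mc{U}$, the matrix $\varphi$ is either zero or a multiple of the orthogonal matrix $J$. This contradicts \eqref{eq:cone}. \qed

\begin{rem}
Charged rotating black holes are known in closed form in dimension five for the value of $\chi$ occurring in minimal supergravity \cite{CCLP}. Their Weyl tensor is generically of type $\mathrm{I}_i$ \cite{Malek}, in agreement with Theorem~\ref{thm:KN}.
\end{rem}

\section{Other cases}\label{sec:other}
Theorem~\ref{thm:shear} does not classify all algebraically special solutions of \eqref{eq:EM}. It leaves out degenerate optical matrices, as occur for black strings, as well as non-geodesic multiple WANDs and non-aligned Maxwell fields. For $n>3$, it also leaves out fields with a magnetic monopole term. For these, \eqref{eq:DT} still holds, but $T$ may grow like $r^{n-2}$, and we have not determined whether the shear must vanish. None of these restrictions affects Theorem~\ref{thm:KN}.

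\end{document}
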